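\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Polynomials with a Given Field Discriminant]
{Polynomials with a Given Field Discriminant: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Dietmann, Ostafe and Shparlinski on
the number of monic irreducible integer polynomials of degree $n\ge 3$ and
height less than $H$ which define a field of prescribed discriminant. The
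proof treats all degrees and all discriminants at once and yields the
stronger estimate $H^{n-1+1/n+o(1)}$. It rests on an elementary count of
residue classes, applied either at height $H$ or, after a reduction by
Minkowski's theorem, at a height comparable to the discriminant. Only
textbook results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $n\ge 3$. For a real $H\ge 1$, let $\cI_n(H)$ be the set of irreducible
polynomials
$$
f=X^n+a_{n-1}X^{n-1}+\ldots+a_0\in\Z[X],\qquad |a_0|,\ldots,|a_{n-1}|<H.
$$
Write $\Delta(f)$ for the discriminant of the number field $\Q[X]/(f)$, and put
$$
N_n(H,\Delta)=\#\{f\in\cI_n(H):~\Delta(f)=\Delta\}.
$$

The main theorem of Dietmann, Ostafe and Shparlinski~\cite[Theorem~1.1]{DOS}
consists of two bounds, both uniform in $\Delta\ne0$. Let $u$ be the
square-free part of $\Delta$. If $|u|(n-1)^{n-1}$ and $|u|n^n$ are both
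non-squares, then
\begin{equation}
\label{eq:DOS1}
N_n(H,\Delta)\le H^{n-2+\sqrt2+o(1)},
\end{equation}
and for arbitrary $\Delta$,
\begin{equation}
\label{eq:DOS2}
N_n(H,\Delta)\ll
\begin{cases}
H^{n-2n/(3n+3)}(\log H)^{(5n+1)/(3n+3)} & \text{if } n\ge5,\\
H^{n-n/(2n-1)}(\log H)^{(3n-2)/(2n-1)} & \text{if } n=3,4.
\end{cases}
\end{equation}
The proof of~\eqref{eq:DOS1} uses the determinant method. The proof
of~\eqref{eq:DOS2} uses the square sieve and estimates of mixed character sums
which depend on the theorems of Weil and Deligne.

The work closest to ours is Bhargava's proof of van der Waerden's
conjecture~\cite{Bha1,Bha2}. He counts polynomials with a large field
discriminant by congruences at the ramified primes. For small discriminants
he multiplies Schmidt's bound~\cite{Schm2} for the number of fields by the
bound of Lemke Oliver and Thorne~\cite{LOT} for the number of polynomials
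defining a given field. This scheme can be adapted to $N_n(H,\Delta)$, although
we have not seen that done in print, and it is the simplest earlier route
to~\eqref{eq:DOS1} and~\eqref{eq:DOS2} that we know.

We keep Bhargava's division into large and small discriminants. Our
observation is that no theorem on counting fields is needed, because
\emph{the congruence bound for polynomials also counts the fields}. Indeed,
each field of degree $n$ and discriminant $\Delta$ is defined by a polynomial
from $\cI_n(2^n|\Delta|)$, and relative to this height $\Delta$ is large.
This removes Schmidt's theorem, with its successive minima and its induction
over subfields. We also replace the lemma of Davenport used in~\cite{LOT} by
a convergent series. As $\Delta$ is fixed, the group theory, double
discriminants and Fourier analysis of~\cite{Bha1,Bha2} do not arise either.

The individual steps have known sources. The congruences in
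Lemma~\ref{lem:large} are those of~\cite[Sections~3.1 and~3.3]{Bha1}. The small
generator in Lemma~\ref{lem:small} comes from the classical proof of Hermite's
finiteness theorem, see~\cite[Chapter~III, Section~2]{Neu} and
also~\cite{ChWi,VaWi}. The rounding argument in that lemma is the one
of~\cite[Proposition~2.2]{LOT}. All these steps are proved in full below.

\subsection{Notation}

We write $A\ll B$ or $A=O(B)$ if $|A|\le cB$ with a constant $c$ that depends at
most on $n$ and on a parameter $\eps>0$. In particular, such constants never
depend on $\Delta$ or on a number field. The letter $p$ is reserved for primes,
$v_p$ is the $p$-adic valuation, and $\omega(m)$ is the number of primes
dividing $m$. The ring of integers of a number field $K$ is $\cO_K$.

\subsection{Main results}

We prove the following bound.

\begin{theorem}
\label{thm:N}
Let $n\ge3$ and $\eps>0$. For all $H\ge1$ and all integers $\Delta\ne0$,
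$$
N_n(H,\Delta)\ll H^{n-1+1/n+\eps}.
$$
\end{theorem}

For every $n\ge3$ we have
$$
1-\frac1n\ge\frac23>\max\left\{2-\sqrt2,\ \frac{2n}{3n+3},\ \frac{n}{2n-1}\right\}.
$$
Hence Theorem~\ref{thm:N}, with $\eps$ small in terms of $n$, implies
both~\eqref{eq:DOS1} and~\eqref{eq:DOS2} with a power of $H$ to spare and with
no condition on $u$. In Section~\ref{sec:refine} we show that one more case
distinction removes the term $1/n$ from the exponent.

The proof also gives an estimate for
$$
M_n(H,D)=\sum_{1\le|\Delta|\le D}N_n(H,\Delta).
$$

\begin{theorem}
\label{thm:M}
Let $n\ge3$ and $\eps>0$. For all $D,H\ge1$,
$$
M_n(H,D)\ll D^nH^{1+\eps}.
$$
\end{theorem}

This is weaker than what follows from~\cite{LOT,Schm2}, but it suffices to
recover~\cite[Theorem~1.2]{DOS}, which states that
\begin{equation}
\label{eq:DOS3}
M_n(H,D)\le D^{(3n+2)/(3n+3)}H^{n-2n/(3n+3)+o(1)}\qquad (n\ge5).
\end{equation}
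Indeed, for $D\le H^{2/3}$ and $n\ge5$ we have $D^nH\le H^{n-2/3}$, while for
$D>H^{2/3}$ the estimate~\eqref{eq:DOS3} follows from $M_n(H,D)\ll H^n$.

\section{Preparations}

\subsection{Polynomials and their roots}

The Mahler measure of a polynomial
$f=X^n+a_{n-1}X^{n-1}+\ldots+a_0\in\Z[X]$ with complex roots
$\alpha_1,\ldots,\alpha_n$ is
$$
\fM(f)=\prod_{j=1}^n\max\{1,|\alpha_j|\}.
$$
Vi\`ete's formulas and Landau's inequality (see~\cite[Section~1.6]{BoGu}) give
\begin{equation}
\label{eq:Mahler}
2^{-n}\max_{0\le i<n}|a_i|<\fM(f)\le\left(1+a_0^2+\ldots+a_{n-1}^2\right)^{1/2}.
\end{equation}

\subsection{Discriminants and linear forms}

We quote two more classical results. The first is the Dedekind--Hensel bound for
the different, after taking norms,
see~\cite[Chapter~III, Theorems~2.6 and~2.9]{Neu}.

\begin{lemma}
\label{lem:Ded}
Let $K$ be a number field of discriminant $\Delta$, and let
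$p\cO_K=\fp_1^{e_1}\cdots\fp_r^{e_r}$ with distinct prime ideals $\fp_i$ of
residue degrees $d_i$. Then
$$
v_p(\Delta)\le\sum_{i=1}^r d_i\left(e_i-1+e_iv_p(e_i)\right).
$$
\end{lemma}

The second is Minkowski's theorem on linear forms, see~\cite[Chapter~II]{Schm1}.

\begin{lemma}
\label{lem:Mink}
Let $x_1,\ldots,x_n$ be real linear forms in $n$ variables with determinant
$\delta\ne0$. Then at some non-zero point of $\Z^n$ we have $|x_1|\le|\delta|$
and $|x_j|<1$ for $j=2,\ldots,n$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:N}}

\subsection{Large discriminants: congruences}

\begin{lemma}
\label{lem:large}
For all $H\ge1$ and $\Delta\ne0$,
$$
N_n(H,\Delta)\ll H^{n-1+\eps}\left(1+H/|\Delta|\right).
$$
\end{lemma}

\begin{proof}
Let $m$ be the product of the primes dividing $\Delta$. Since $\Delta(f)$
divides the discriminant of $f$, we may assume that $\Delta\ll H^{2n-2}$. The
divisor bound then gives $c^{\omega(m)}\ll H^\eps$ for any $c\ge1$ depending
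only on $n$.

Suppose that $\Delta(f)=\Delta$, and let $K=\Q(\alpha)$ with $f(\alpha)=0$. For
$p\mid m$, factor $p\cO_K$ as in Lemma~\ref{lem:Ded}. The reduction of $f$
modulo $p$ is the characteristic polynomial of multiplication by $\alpha$ on
$\cO_K/p\cO_K$. The composition factors of this $\cO_K$-module are the
$\cO_K/\fp_i$, with multiplicities $e_i$. Hence
\begin{equation}
\label{eq:shape}
f\equiv g_1^{e_1}\cdots g_r^{e_r}\pmod p
\end{equation}
with monic $g_i\in\F_p[X]$ of degrees $d_i$, not necessarily distinct or
irreducible. As $\sum_i d_ie_i=n$ and $e_i\mid n!$, Lemma~\ref{lem:Ded} shows that
\begin{equation}
\label{eq:degrees}
d_1+\ldots+d_r\le n-v_p(\Delta)+nv_p(n!).
\end{equation}

Assume first that $m\le H$. The number of possible lists
$(d_i,e_i)_{i=1}^r$ is at most some $c=c(n)$, and for each list there are
$p^{d_1+\ldots+d_r}$ choices of the $g_i$. By~\eqref{eq:degrees} and the Chinese
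Remainder Theorem, $f$ lies in one of at most
\begin{equation}
\label{eq:classes}
\prod_{p\mid m}c\,p^{\,n-v_p(\Delta)+nv_p(n!)}
\le c^{\omega(m)}(n!)^n\frac{m^n}{|\Delta|}
\end{equation}
residue classes modulo $m$. Each class contains $O(H^n/m^n)$ members of
$\cI_n(H)$, so $N_n(H,\Delta)\ll H^{n+\eps}/|\Delta|$.

Assume now that $m>H$. Fix $a_1,\ldots,a_{n-1}$, and with them the polynomial
$h=f-a_0$, in one of $O(H^{n-1})$ ways. If $p\mid m$ and $p>n$,
then~\eqref{eq:degrees} forces some $e_i\ge2$. By~\eqref{eq:shape}, $f$ then has
a multiple root $\xi\in\overline{\F}_p$, that is,
$$
h'(\xi)=0\qquad\text{and}\qquad a_0=-h(\xi)\quad\text{in }\overline{\F}_p.
$$
Since $h'$ has degree $n-1$ modulo $p$, this leaves at most $n$ values of $a_0$
modulo $p$. The same is trivially true for $p\le n$. Thus $a_0$ lies in one of at
most $n^{\omega(m)}$ classes modulo $m$, each containing at most two integers
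of $(-H,H)$. Hence $N_n(H,\Delta)\ll H^{n-1+\eps}$.
\end{proof}

\subsection{Small discriminants: reduction of the height}

\begin{lemma}
\label{lem:small}
For all $H\ge1$ and $\Delta\ne0$,
$$
N_n(H,\Delta)\ll H^{1+\eps}N_n(2^n|\Delta|,\Delta).
$$
\end{lemma}

\begin{proof}
Let $K$ be a field of degree $n$ and discriminant $\Delta$. It is enough to show
that $K$ is defined by at least one polynomial from $\cI_n(2^n|\Delta|)$ and by
$O(H^{1+\eps})$ polynomials from $\cI_n(H)$. The result then follows on summing
over the isomorphism classes of such fields.

Let $\sigma_1,\ldots,\sigma_n$ be the embeddings of $K$ into $\C$, and define
$j'$ by $\sigma_{j'}=\overline{\sigma_j}$. For $\alpha\in K$ put
$$
x_j(\alpha)=\operatorname{Re}\sigma_j(\alpha)+\operatorname{Im}\sigma_j(\alpha),
\qquad j=1,\ldots,n.
$$
Whether or not $\sigma_j$ is real, we have
\begin{equation}
\label{eq:coord}
x_j(\alpha)^2+x_{j'}(\alpha)^2=2|\sigma_j(\alpha)|^2.
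\end{equation}
The norm of a non-zero algebraic integer has modulus at least $1$, so
\begin{equation}
\label{eq:gap}
\max_{1\le j\le n}|x_j(\alpha)|\ge1\qquad\text{for all }\alpha\in\cO_K\setminus\{0\}.
\end{equation}
If $j=j'$, then $x_j=\sigma_j$. Otherwise $(x_j,x_{j'})$ is obtained from
$(\sigma_j,\sigma_{j'})$ by the matrix
$\frac12\left(\begin{smallmatrix}1-i&1+i\\1+i&1-i\end{smallmatrix}\right)$,
whose determinant has modulus $1$. Thus, in an integral basis of $K$, the $x_j$
are real linear forms with determinant $\pm|\Delta|^{1/2}$.

By Lemma~\ref{lem:Mink} there is a non-zero $\vartheta\in\cO_K$ with
$$
|x_1(\vartheta)|\le|\Delta|^{1/2}\qquad\text{and}\qquad
|x_j(\vartheta)|<1,\quad j=2,\ldots,n.
$$
By~\eqref{eq:gap} we have $|x_1(\vartheta)|\ge1$, and therefore
$\sigma_j(\vartheta)\ne\sigma_1(\vartheta)$ for $j\ge2$. So the restriction of
$\sigma_1$ to $\Q(\vartheta)$ has only one extension to $K$, which means that
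$K=\Q(\vartheta)$. By~\eqref{eq:coord}, $|\sigma_j(\vartheta)|$ is at most
$|\Delta|^{1/2}$ for $j\in\{1,1'\}$ and less than $1$ for all other $j$. Hence the
minimal polynomial $g$ of $\vartheta$ has $\fM(g)\le|\Delta|$, and
$g\in\cI_n(2^n|\Delta|)$ by~\eqref{eq:Mahler}.

Now let $f\in\cI_n(H)$ have a root $\alpha\in K$, and put
$k_j=\lfloor x_j(\alpha)\rfloor$. Applying~\eqref{eq:gap} to differences, we see
that the vector $(k_1,\ldots,k_n)$ determines $\alpha\in\cO_K$, and hence $f$.
From~\eqref{eq:coord} we get $1+|k_j|\le4\max\{1,|\sigma_j(\alpha)|\}$, so
by~\eqref{eq:Mahler},
$$
\prod_{j=1}^n(1+|k_j|)\le4^n\fM(f)\le B,\qquad\text{where } B=4^n\sqrt{n+1}\,H.
$$
The number of integer vectors with this property is at most
$$
\sum_{k_1,\ldots,k_n\in\Z}\left(\frac{B}{\prod_{j}(1+|k_j|)}\right)^{1+\eps}
=B^{1+\eps}\left(\sum_{k\in\Z}\frac1{(1+|k|)^{1+\eps}}\right)^n,
$$
which is $O(H^{1+\eps})$.
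\end{proof}

\subsection{Concluding the proof}

If $|\Delta|\ge H^{1-1/n}$, the theorem follows from Lemma~\ref{lem:large}.
If $|\Delta|<H^{1-1/n}$, we apply Lemma~\ref{lem:small} and then
Lemma~\ref{lem:large} at height $2^n|\Delta|$, which gives
\begin{align*}
N_n(H,\Delta)&\ll H^{1+\eps}N_n(2^n|\Delta|,\Delta)\ll H^{1+\eps}|\Delta|^{n-1+\eps}\\
&\le H^{1+(n-1)^2/n+2\eps}=H^{n-1+1/n+2\eps}.
\end{align*}
As $\eps>0$ is arbitrary, Theorem~\ref{thm:N} is proved. \qed

\section{Proof of Theorem~\ref{thm:M}}

Summing the bound of Lemma~\ref{lem:small} over $1\le|\Delta|\le D$, we obtain
$$
M_n(H,D)\ll H^{1+\eps}\,\#\cI_n(2^nD)\ll D^nH^{1+\eps},
$$
as claimed. \qed

\section{Concluding Comments}

\subsection{A sharper exponent}
\label{sec:refine}

Separating the polynomials with a real root from the others improves
Theorem~\ref{thm:N} to
\begin{equation}
\label{eq:sharp}
N_n(H,\Delta)\ll H^{n-1+\eps}\qquad(n\ge3).
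\end{equation}
To see this, write $N_n=N_n^{(1)}+N_n^{(2)}$, where $N_n^{(1)}$ counts the
polynomials with a real root. If $f$ has no real root, then the largest modulus
$\rho$ of a root is attained at least twice, so $\rho^2\le\fM(f)\ll H$. Hence, for
$s=1,2$, the polynomials counted by $N_n^{(s)}(H,\Delta)$ have
$a_{n-1}\ll H^{1/s}$.

In the proof of Lemma~\ref{lem:large} we now compare $m$ with $H^{1/s}$. If
$m\le H^{1/s}$, each of the classes counted in~\eqref{eq:classes} contains
$O(H^{n-1+1/s}/m^n)$ such polynomials. If $m>H^{1/s}$, there are
$O(H^{n-2+1/s})$ choices of $h$, and each class modulo $m$ contains
$O(H^{1-1/s})$ values of $a_0$. Therefore
\begin{equation}
\label{eq:large s}
N_n^{(s)}(H,\Delta)\ll H^{n-1+\eps}\left(1+H^{1/s}/|\Delta|\right),
\end{equation}
which suffices when $|\Delta|\ge H^{1/s}$.

In the proof of Lemma~\ref{lem:small} we take $\sigma_1$ real if $s=1$. Then
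$\fM(g)\le|\Delta|^{s/2}$ in both cases, and $g$ has a real root exactly when
$s=1$. So for $|\Delta|<H^{1/s}$ we deduce from~\eqref{eq:large s} that
\begin{align*}
N_n^{(s)}(H,\Delta)&\ll H^{1+\eps}N_n^{(s)}(2^n|\Delta|^{s/2},\Delta)\\
&\ll H^{1+\eps}|\Delta|^{s(n-1+\eps)/2}\le H^{(n+1)/2+2\eps}.
\end{align*}
Since $(n+1)/2\le n-1$, this proves~\eqref{eq:sharp}.

\subsection{Related counting problems}

Our argument uses the exact value of $\Delta(f)$. The methods of~\cite{DOS} also
apply when only its square-free part is prescribed, and that paper contains
separate results on trinomials. We do not reprove these.

If $\Delta$ is a square, the Galois group of $f$ lies in $A_n$, and
$N_n(H,\Delta)\ll H^{n-1}$ by~\cite{Bha2}. In that case the recent preprint of
Ben-Porath~\cite{BP}, which relies on a uniform Bombieri--Lang theorem, gives
$N_n(H,\Delta)\ll H^{\lceil n/2\rceil+1}$ for $n\ge6$. It would be interesting to
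obtain an exponent below $n-1$, uniformly in $\Delta$, by elementary means.

\end{document}
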